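# A SHORT PROOF OF THE EFFICIENCY OF THE BLANCHET–GLYNN ESTIMATOR FOR THE MAXIMUM OF HEAVY-TAILED RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

Let $M$ be the all-time maximum of a random walk whose increments have negative mean and belong to the class $S^*$. Blanchet and Glynn (2008) constructed a state-dependent importance sampling estimator for $P(M>b)$ and proved that it is *strongly efficient*. Under additional assumptions from extreme value theory, and with a tuning parameter that grows with $b$, they also obtained *asymptotically vanishing relative error*. We derive both results from one supermartingale, a short convolution estimate and the law of large numbers. The argument shows that the additional assumptions are unnecessary and that the tuning parameter can be held fixed.

*AMS subject classifications.* Primary 60G50, 65C05; secondary 60G42, 60J05.

*Key words and phrases.* State-dependent importance sampling, rare-event simulation, heavy tails, random walks, supermartingales, single big jump.

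## 1. Introduction

This paper concerns the simulation of level crossing probabilities for a random walk (r.w.) with a heavy right tail. Let $X,X_1,X_2,\ldots$ be i.i.d. with $EX=-\mu\in(-\infty,0)$, and put $\bar F(t)=P(X>t)$. Write $S_0=0$, $S_n=X_1+\cdots+X_n$ and $M=\max_{n\ge0}S_n$. The quantity to be estimated is $P(M>b)$ for large $b$. It is both a ruin probability and the tail of the stationary delay in a $G/G/1$ queue.

An unbiased estimator $R(b)$ is called *strongly efficient* when the ratio

$$ER(b)^2/P(M>b)^2 \tag{1}$$

is bounded in $b$. It has *asymptotically vanishing relative error* when (1) tends to 1 as $b\nearrow\infty$.

Siegmund (1976) treated light tails by exponential twisting. For heavy tails, Blanchet and Glynn (2008), cited below as BG, twist each step by the approximation

$$P(M>b)\sim\frac1\mu\int_b^\infty\bar F(s)\,ds \tag{2}$$

of Pakes (1975) and Veraverbeke (1977), translated by a constant $a\ge0$. They prove two main results.

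(a) If $X\in S^*$ and $a$ satisfies an explicit inequality, then the second moment obeys an explicit bound and the estimator is strongly efficient (BG, Theorem 3).

(b) If, in addition, $X$ is regularly varying or lies in the Gumbel domain of attraction, then $a=a(b)\nearrow\infty$ can be chosen so that the relative error vanishes (BG, Theorem 5).

Their proof of (a) combines a general theory of Lyapunov bounds, a lengthy convolution estimate and (2). Their proof of (b) adds extreme value theory, the conditional limit theorem of Asmussen and Klüppelberg (1996), and a second Lyapunov argument for the walk conditioned on ruin.

We prove (a) with the same constant. We prove (b) for every $X\in S^*$ and every *fixed* $a$ allowed in (a), which implies the original statement. No result about heavy-tailed distributions is quoted in the proofs, and (2) comes out as a by-product.

The key idea is to keep a term that is discarded in the original variance bound. Stop the walk when it has first covered half of the distance to the target level. Let $J$ and $K$ be the normalized second moments carried, respectively, by the paths that have jumped over the target at that time and by those that have not. A supermartingale gives $(1-o(1))J+K\le1$, while the law of large numbers gives $J\ge1-o(1)$. Hence $J\to1$ and $K\to0$. By (a), finishing the paths counted in $K$ costs only a bounded factor, and (b) follows. Thus nothing needs to be known about the limit law of the overshoot.

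Several ingredients come from earlier work. The supermartingale in Proposition 1 is the Lyapunov function of BG, verified directly. Proposition 2 is their Proposition 3. We start from their decomposition, but a signed-measure representation replaces the subsequent calculations. Denisov and Wachtel (2012) give a related estimate in their martingale proof of (2), where they also separate the paths that overshoot from those that stop short. Proposition 3 is the classical single big jump lower bound, for which see Zachary (2004). The new step is the squeeze on $J$ and $K$ described above.

Later efficiency results mostly concern other estimators. Blanchet and Li (2011) treat subexponential compound sums. Blanchet and Liu (2012) analyze mixture samplers under regular variation or concavity conditions on the cumulative hazard, and Murthy, Juneja and Blanchet (2014) develop state-independent methods for regularly varying increments. Dieker and Lagos (2017) study the BG change of measure itself, as a proposal for exact sampling. We know of no earlier proof of (b) on the whole class $S^*$.

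Section 2 defines the sampler and gives a second moment inequality that needs no tail assumption. Section 3 specializes to $S^*$ and proves the two efficiency theorems. Section 4 collects some consequences.

## 2. Second moment bounds for first passage samplers

It is convenient to follow the distance $Y_n=x-S_n$ from the walk to a level $x$. Let $P_x$ and $E_x$ refer to the law of $Y=(Y_n:n\ge0)$, let $\mathcal F_n=\sigma(Y_0,\ldots,Y_n)$, and set

$$T(c)=\inf\{n\ge0:Y_n<c\}.$$

Events and expectations involving $Y_T$, or any other quantity evaluated at a stopping time $T$, are always restricted to $\{T<\infty\}$.

Let $V:\mathbb R\to(0,1]$ be nonincreasing with $V(y)=1$ for $y<0$, and put $W(y)=EV(y-X)$. Under the importance distribution $Q_x$, with expectation $E_x^Q$, the process $Y$ is the Markov chain started at $x$ with kernel

$$Q(y,dz)=P(y-X\in dz)\,\frac{V(z)}{W(y)}.$$

The likelihood ratio of $P_x$ with respect to $Q_x$ on $\mathcal F_n$ is

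$$\prod_{k=1}^n\frac{W(Y_{k-1})}{V(Y_k)}=\frac{V(x)L_n}{V(Y_n)},\qquad\text{where } L_n=\prod_{k=0}^{n-1}\frac{W(Y_k)}{V(Y_k)}. \tag{3}$$

Fix a shift $a\ge0$ and write $\tau=T(a)$. If the chain starts at $x=b+a$ with $b\ge0$, then $\tau$ is the first time that $S_n>b$. By (3),

$$R=I(\tau<\infty)\,\frac{V(b+a)L_\tau}{V(Y_\tau)} \tag{4}$$

is therefore unbiased for $P(M>b)$ under $Q_{b+a}$.

**Definition 1.** A pair $(\gamma,c)\in(0,1)\times[0,\infty)$ is *admissible* if

$$W(y)^2-V(y)^2\le\gamma\,\bar F(y)W(y)\qquad\text{for all }y\ge c. \tag{5}$$

For $c\ge0$ and $T=T(c)$, we split the second moment of $L_T$ according to where the chain lands:

$$J(x,c)=E_x^Q[L_T^2;\,Y_T<0],\qquad K(x,c)=E_x^Q[L_T^2;\,Y_T\ge0].$$

**Proposition 1.** *If $(\gamma,c)$ is admissible and $T=T(c)$, then for every real $x$,*

$$(1-\gamma)J(x,c)+K(x,c)\le1 \tag{6}$$

*and*

$$J(x,c)\ge\big(P_x(Y_T<0)/V(x)\big)^2. \tag{7}$$

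**Proof.** Put $D_n=L_n^2\,(1-\gamma I(Y_n<0))$. Since $V=1$ on $(-\infty,0)$, we have $Q(y,(-\infty,0))=\bar F(y)/W(y)$. Also, $L_{n+1}$ is $\mathcal F_n$-measurable. On $\{T>n\}$ we have $Y_n\ge c\ge0$, so (5) gives

$$E_x^Q[D_{n+1}\mid\mathcal F_n]=L_n^2\,\frac{W(Y_n)^2-\gamma\bar F(Y_n)W(Y_n)}{V(Y_n)^2}\le L_n^2=D_n.$$

Thus $(D_{n\wedge T})$ is a nonnegative supermartingale with $D_0\le1$, and Fatou's lemma yields (6).

By (3), $P_x(Y_T<0)=V(x)E_x^Q[L_T;Y_T<0]$. The Cauchy–Schwarz inequality now gives (7). □

## 3. Efficiency for heavy-tailed r.w.'s

From now on we work under the hypothesis of BG, namely that $X$ belongs to the class $S^*$ of Klüppelberg (1988). We write $X^\pm=\max(\pm X,0)$, so that $\mu=EX^--EX^+$.

**Assumption A.** The tail $\bar F$ is everywhere positive and, as $t\nearrow\infty$,

$$\int_0^t\bar F(t-s)\bar F(s)\,ds\sim2EX^+\,\bar F(t).$$

Let $Z\ge0$ be independent of $X$, with

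$$P(Z>t)=\min\Big(1,\frac1\mu\int_t^\infty\bar F(s)\,ds\Big),\qquad t\ge0.$$

We take $V(y)=P(Z>y)$, so that $W(y)=P(X+Z>y)$. From state $y$, the sampler then draws $X$ conditionally on $X+Z>y$. In the notation of BG, $v(y)=V(-y)$, $w(y)=W(-y)$, $a_*=-a$ and $\kappa(a_*)=V(a)$. Our (4) is their estimator (13), and admissibility of $(\gamma,a)$ is their condition (11).

We need the standard fact that, for each fixed real $k$,

$$\bar F(t+k)\sim\bar F(t)\quad\text{and}\quad V(t+k)\sim V(t)\qquad\text{as }t\nearrow\infty. \tag{8}$$

To verify it, note that the integrand in Assumption A is symmetric about $t/2$. Hence, for $k>0$ and $t\ge2k+2$,

$$0\le\Big(\frac{\bar F(t-k)}{\bar F(t)}-1\Big)\bar F(k+1)\le\int_0^{t/2}\Big(\frac{\bar F(t-s)}{\bar F(t)}-1\Big)\bar F(s)\,ds\longrightarrow EX^+-EX^+=0.$$

This proves the first relation in (8), and the second follows by integration.

The next result supplies the admissible pairs required in Proposition 1.

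**Proposition 2.** *Under Assumption A, $W(x)-V(x)=o(\bar F(x))$ as $x\nearrow\infty$. In particular, for each $\gamma\in(0,1)$, the pair $(\gamma,c)$ is admissible for all large $c$.*

**Proof.** Beyond some point $z_0\ge0$, the variable $Z$ has density $\bar F/\mu$. Thus, on $[0,\infty)$,

$$P(Z\in ds)=\mu^{-1}\bar F(s)\,ds+\rho(ds),$$

where $\rho$ is a finite signed measure carried by $[0,z_0]$, of total mass $1-EX^+/\mu$. For $x>z_0$, Assumption A, (8) and bounded convergence give

$$\frac{P(Z\le x<X+Z)}{\bar F(x)}=\frac1\mu\int_0^x\frac{\bar F(x-s)\bar F(s)}{\bar F(x)}\,ds+\int\frac{\bar F(x-s)}{\bar F(x)}\,\rho(ds)\longrightarrow\frac{2EX^+}\mu+1-\frac{EX^+}\mu=\frac{EX^-}\mu.$$

By (8) and dominated convergence,

$$\frac{P(X+Z\le x<Z)}{\bar F(x)}=\frac1\mu\int_0^\infty P(X\le-s)\,\frac{\bar F(x+s)}{\bar F(x)}\,ds\longrightarrow\frac{EX^-}\mu.$$

The difference of these two probabilities is $W(x)-V(x)$, which proves the first claim. The second follows from $W^2-V^2\le2W(W-V)$. □

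We next bound from below the probability in (7), with $c=x/2$.

**Proposition 3.** *Under Assumption A,*

$$\liminf_{x\to\infty}\,P_x(Y_{T(x/2)}<0)/V(x)\ge1.$$

**Proof.** Write $T=T(x/2)$. For $m>\mu$ and $k>0$, let

$$A=\{-k-nm\le S_n\le k\ \text{ for all }n\ge0\}.$$

By the strong law of large numbers, $P(A)\to1$ as $k\nearrow\infty$. If $x\ge2k$, then on $A$ we have $T=\infty$ and $Y_n\le x+k+nm$ for all $n$. Summing over the time of the last step,

$$P_x(Y_T<0)=\sum_{n\ge0}E_x[\bar F(Y_n);T>n]\ge P(A)\sum_{n\ge0}\bar F(x+k+nm)\ge P(A)\,\frac\mu m\,V(x+k).$$

Divide by $V(x)$ and let $x\nearrow\infty$, using (8). Then let $k\nearrow\infty$ and $m\searrow\mu$. □

The event in Proposition 3 implies $M>x$. Taking $x=b+a$, we obtain, for each fixed $a\ge0$,

$$P(M>b)\ge(1-o(1))\,V(b+a)\qquad\text{as }b\nearrow\infty. \tag{9}$$

We can now prove Theorem 3 of BG.

**Theorem 1.** *Let Assumption A hold and let $(\gamma,a)$ be admissible. Then, for all $b\ge0$,*

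$$E_{b+a}^QR^2\le(1-\gamma)^{-1}V(a)^{-2}\,V(b+a)^2.$$

*Moreover, $\sup_{b\ge0}E^Q_{b+a}R^2/P(M>b)^2<\infty$.*

**Proof.** For real $x$, define $s(x)=E_x^Q[L_\tau^2/V(Y_\tau)^2]$, so that $E^Q_{b+a}R^2=s(b+a)V(b+a)^2$. Since $V(Y_\tau)\ge V(a)$, inequality (6) gives

$$s(x)\le\frac{J(x,a)+K(x,a)}{V(a)^2}\le C:=\frac1{(1-\gamma)V(a)^2}\qquad\text{for all real }x. \tag{10}$$

This is the first claim. The ratio $V(b+a)/P(M>b)$ is bounded for large $b$ by (9), and on bounded intervals because $P(M>b)\ge\bar F(b)>0$. The second claim follows. □

Applying Proposition 1 once more, at the halfway level, sharpens Theorem 1 with no further hypothesis.

**Theorem 2.** *Let Assumption A hold and fix an admissible pair $(\gamma,a)$. Then*

$$\lim_{b\to\infty}\frac{E_{b+a}^QR^2}{P(M>b)^2}=1.$$

**Proof.** Write $T=T(x/2)$, $J=J(x,x/2)$ and $K=K(x,x/2)$. For any $\delta\in(0,1)$, Proposition 2 shows that $(\delta,x/2)$ is admissible for large $x$. Hence (6), (7) and Proposition 3 give

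$$(1-\delta)J+K\le1\ \text{ for large }x,\qquad\liminf_{x\to\infty}J\ge1.$$

Since $\delta$ is arbitrary, $J\to1$ and $K\to0$ as $x\nearrow\infty$.

For $x\ge2a$ we have $T\le\tau$. Moreover, $s(y)=1$ for $y<0$, and $s\le C$ everywhere by (10). The strong Markov property at $T$ therefore yields

$$s(x)=E_x^Q[L_T^2\,s(Y_T)]\le J+CK\longrightarrow1.$$

Combining this with (9) and the unbiasedness of $R$, we obtain

$$(1-o(1))V(b+a)^2\le P(M>b)^2\le E^Q_{b+a}R^2\le(1+o(1))V(b+a)^2, \tag{11}$$

which proves the theorem. □

## 4. Further consequences

We first recover Theorem 5 of BG in its original form, in which the parameters vary with $b$.

**Corollary 1.** *Suppose that Assumption A holds, or that $\bar F$ is regularly varying with index $-\alpha<-1$. Then there are admissible pairs $(\gamma(b),a(b))$, with $\gamma(b)\searrow0$ and $a(b)\nearrow\infty$, for which the ratio (1) tends to 1.*

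**Proof.** In the regularly varying case, $\bar F(t-s)/\bar F(t)$ is bounded over $0\le s\le t/2$ and tends to 1 for fixed $s$. Dominated convergence then gives Assumption A.

By Proposition 2, choose $a_j\nearrow\infty$ with $(1/(j+1),a_j)$ admissible. By Theorem 2, choose a strictly increasing sequence $b_j\nearrow\infty$ such that the ratio (1), with shift $a_j$, is at most $1+1/j$ for $b\ge b_j$. Use the $j$th pair on $[b_j,b_{j+1})$, and the first pair for $b<b_1$. □

**Remark 1.** Theorem 2 covers increments outside both domains of attraction in (b). An example is a tail proportional to $t^{-2}(2+\sin\log t)$ for large $t$. It satisfies Assumption A by the dominated convergence argument just given, but it is neither regularly varying nor lighter than every power.

**Remark 2.** Relations (11) and (8) give $P(M>b)\sim V(b)$. This is the Pakes–Veraverbeke approximation (2) for the class $S^*$.

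**Remark 3.** For admissible $(\gamma,a)$, the sampler terminates almost surely. Indeed, the Cauchy–Schwarz inequality gives

$$Q_{b+a}(\tau<\infty)\ge P(M>b)^2/E^Q_{b+a}R^2,$$

so Theorem 1 implies $\inf_xQ_x(\tau<\infty)>0$. The Markov property and Lévy's zero–one law then give $Q_x(\tau<\infty)=1$. We make no claim about the expected running time. Dieker and Lagos (2017) show that it can be infinite for regularly varying increments with $\alpha\in(1,3/2)$.
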